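\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}{Question}
\newtheorem{ltheorem}{Theorem}
\renewcommand{\theltheorem}{\Alph{ltheorem}}
\numberwithin{equation}{section}

\newcommand{\htop}{h_{\rm top}}
\newcommand{\Leb}{{\rm Leb}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\wh}{\widehat}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title{Intermediate entropies for non-invertible smooth maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a surjective $C^1$ map of a closed manifold whose regular values have at least $d$ preimages, we prove that every number in $[0,\log d]$ is the folding entropy of an ergodic measure. There is no assumption on the critical set. We deduce that Katok's intermediate entropy conjecture holds for $C^{1+}$ local diffeomorphisms and branched coverings of surfaces, and for codimension one partially hyperbolic endomorphisms, although it fails for general smooth surface maps. We also show that a surjective $C^{1+}$ surface map with positive entropy is neither uniquely ergodic nor minimal, and that the Misiurewicz--Przytycki bound is always reached by an invariant measure.
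\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The complexity of a continuous map $f$ of a compact space can be measured globally, by the topological entropy $\htop(f)$, or through an invariant probability measure $\mu$, by the metric entropy $h_\mu(f)$. According to the variational principle, $\htop(f)$ is the supremum of the set
$$
\cH(f)=\{h_\mu(f):\mu\text{ is ergodic}\}.
$$
It is natural to ask which smaller values belong to this set. For subshifts there is hardly any restriction \cite{DS}, and $\cH(f)$ can be a single positive number.

Smooth systems were expected to be more rigid. Herman asked whether a diffeomorphism with positive entropy can be minimal or strictly ergodic \cite[p.~141]{Katok}, and later constructed a minimal one in dimension four \cite{Herman}. Katok conjectured that every $C^2$ diffeomorphism has the {\em intermediate entropy property}
$$
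[0,\htop(f))\subset\cH(f).
$$
His horseshoe theorem proves this for surface diffeomorphisms \cite{Katok,KM}, and the property has since been verified under various hypotheses of hyperbolicity or specification, see e.g. \cite{Ures,YZ,Sun}. Recently, Lin and Tian disproved the conjecture on every closed manifold of dimension at least three \cite{LT}.

This leaves the non-invertible maps in dimension two, for which we know of no earlier answer to either problem. Katok's argument does not cover them, because a measure of positive entropy can have a zero Lyapunov exponent. For instance, the product of the doubling map and an irrational rotation has positive entropy, but no periodic point and no horseshoe.

In this work we treat both problems for such maps. The missing measures come from a realization theorem, valid in every dimension and with no hyperbolicity, which we state first. Throughout, $M$ is a closed connected Riemannian manifold, and $C^{1+}$ means $C^{1+\beta}$ for some $\beta>0$. Given a $C^1$ map $f:M\to M$, let
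$$
d(f)=\min_y\#f^{-1}(y)\quad\text{ and }\quad D(f)=\sup_y\#f^{-1}(y),
$$
where $y$ ranges over the regular values of $f$. Thus $f$ is surjective if and only if $d(f)\geq1$, and $d(f)\geq|\deg(f)|$ when $M$ is oriented. The {\em folding entropy} $F_\mu(f)$, introduced by Ruelle \cite{Ruelle96}, is the information needed to recover $x$ from $f(x)$, see Section~\ref{ss.folding}.

\begin{ltheorem}\label{thm.folding}
Let $f:M\to M$ be a surjective $C^1$ map. For every $a\in[0,\log d(f)]$ there is an ergodic measure $\mu$ such that
$$
F_\mu(f)=a\quad\text{ and }\quad\int\log|\det df|\,d\mu\geq a.
$$
\end{ltheorem}

The critical set of $f$ is arbitrary. In particular, it may have interior and the fibers may be infinite. The $C^1$ hypothesis cannot be relaxed to Lipschitz: Shub's map $z\mapsto 2z^2/|z|$ of the Riemann sphere \cite{Shub} has degree two, and its only ergodic measures are the Dirac masses at $0$ and $\infty$.

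For $a>0$ we construct a $g$--measure, in the sense of Keane \cite{Keane}, for an iterate of $f$. Covering dimension allows us to choose probabilities on the fibers that vary continuously and all have the same entropy. They are only defined on an open set of full volume, and the main point is to keep the resulting measure inside this set. For that we use that most backward orbits seldom approach the critical set. This idea is due to Misiurewicz and Przytycki \cite{MP}, and we implement it with an entropy production estimate in the spirit of \cite{Ruelle96}. The value $a=0$ needs a separate construction.

We now describe the applications of Theorem~\ref{thm.folding}.

\subsection{Surface maps}

We say that $f$ has {\em constant multiplicity} if $d(f)=D(f)$. Local diffeomorphisms and $C^1$ branched coverings have this property. So does every map of an oriented manifold whose Jacobian does not change sign.

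\begin{ltheorem}\label{thm.surfaces}
Let $f$ be a $C^{1+}$ map of a closed surface.
\begin{enumerate}[(1)]
\item If $f$ has constant multiplicity, then it has the intermediate entropy property.
\item If $f$ is surjective, then $[0,\log d(f)]\subset\cH(f)$.
\end{enumerate}
\end{ltheorem}

When $\htop(f)>\log D(f)$, part (1) follows from existing techniques. In that case folding entropy shows that measures of large entropy are hyperbolic, as in the work of Lima, Obata and Poletti \cite[Sections 6 and 7]{LOP}, see also \cite{Ghezal}. Then Chung's extension of the horseshoe theorem applies \cite{Chung}. The new case is $\htop(f)=\log D(f)$, where there may be no hyperbolic measure.

Without constant multiplicity the intermediate entropy property fails, and part (2) is optimal.

\begin{ltheorem}\label{thm.examples}
Let $d\geq1$ be an integer, and let $E\subset[0,\infty)$ be a compact set containing $[0,\log d]$. There is a $C^\infty$ map $f:\T^2\to\T^2$ of degree $d$ with $\cH(f)=E$.
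\end{ltheorem}

The proof of Theorem~\ref{thm.examples} is the construction of \cite{LT}, with a folding circle map in place of their surface horseshoe.

\subsection{Herman's question}

The maps of Theorem~\ref{thm.examples} can have an isolated strictly ergodic set of positive entropy. Hence no local argument produces a second measure. Nevertheless, there always is one.

\begin{ltheorem}\label{thm.herman}
Every surjective $C^{1+}$ map of a closed surface has an ergodic measure of zero entropy. If its topological entropy is positive, then it is neither uniquely ergodic nor minimal.
\end{ltheorem}

Minimal maps are surjective. Therefore Herman's question, as he posed it for minimality and strict ergodicity, has a negative answer for all $C^{1+}$ maps of closed surfaces. For unique ergodicity alone, we were not able to remove the surjectivity assumption.

\begin{question}
Does every non-surjective $C^{1+}$ map of a closed surface have an invariant measure of zero entropy?
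\end{question}

\subsection{Partially hyperbolic endomorphisms}

Let $M$ have any dimension. We say that $f$ {\em expands a hyperplane} if there are $C,\chi>0$ and, for each $x\in M$, a subspace $E_x\subset T_xM$ of codimension one such that
$$
\|df^n_xv\|\geq Ce^{\chi n}\|v\|\quad\text{for all }v\in E_x\text{ and }n\geq0.
$$
This holds for codimension one partially hyperbolic endomorphisms, where $E_x$ is any hyperplane in the unstable cone.

\begin{ltheorem}\label{thm.ph}
Let $f:M\to M$ be a $C^{1+}$ local diffeomorphism. If $f$ expands a hyperplane, or if $\|df_xv\|\geq\|v\|$ for all $x\in M$ and $v\in T_xM$, then $f$ has the intermediate entropy property.
\end{ltheorem}

We do not assume transitivity, accessibility, or any condition on invariant foliations.

\subsection{Entropy and degree}

Misiurewicz and Przytycki proved that $\htop(f)\geq\log|\deg(f)|$ for every $C^1$ map \cite{MP}. For $C^\infty$ maps, the existence of measures of maximal entropy \cite{Newhouse} then gives a measure with entropy at least $\log|\deg(f)|$. Theorem~\ref{thm.folding} gives this in class $C^1$.

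\begin{ltheorem}\label{thm.degree}
Let $M$ be oriented, and let $f:M\to M$ be a $C^1$ map with $|\deg(f)|\geq2$. Then $f$ has uncountably many ergodic measures, and one of them has entropy at least $\log|\deg(f)|$. In particular, if $\htop(f)=\log|\deg(f)|$ then $f$ has a measure of maximal entropy.
\end{ltheorem}

\begin{question}
In dimension at least three, does every $C^\infty$ map with $\htop(f)=\log|\deg(f)|$ have the intermediate entropy property?
\end{question}

\subsection{Organization of the paper}

Section~\ref{sec.prelim} collects the facts we need on Jacobians, folding entropy and Lyapunov exponents. We prove Theorem~\ref{thm.folding} for $a>0$ in Section~\ref{sec.positive}, and for $a=0$ in Section~\ref{sec.zero}. In Section~\ref{sec.applications} we deduce Theorems~\ref{thm.surfaces}, \ref{thm.herman}, \ref{thm.ph} and \ref{thm.degree}, and in Section~\ref{sec.examples} we prove Theorem~\ref{thm.examples}. Appendix~\ref{appendix} contains a proof of the version of the horseshoe theorem that we use.

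\section{Preliminaries}\label{sec.prelim}

Let $m=\dim M$, and let $\Leb$ be the Riemannian volume, normalized to have mass one. All measures are Borel probability measures.

\subsection{Jacobians and inverse branches}\label{ss.jacobians}

Let $f:M\to M$ be $C^1$. Write
$$
J_n(x)=|\det df^n_x|,\qquad J=J_1,\qquad \cR_n=\{J_n>0\}.
$$
The function $\log J_n$ is upper semicontinuous, hence so is $\nu\mapsto\int\log J_n\,d\nu$ in the weak--$^*$ topology. The map $f^n$ sends null sets to null sets, and by Sard's theorem its critical values form a null set. For Borel $\vf\geq0$ we have the area formula
\begin{equation}\label{eq.area}
\int\vf J_n\,d\Leb=\int\sum_{f^n(x)=y}\vf(x)\,d\Leb(y).
\end{equation}

An {\em inverse branch} of $f^n$ is a continuous map $\psi:V\to\cR_n$, defined on an open set, with $f^n\circ\psi={\rm Id}$. Every point of $\cR_n$ lies in the image of an inverse branch. Inverse branches are open maps, and two of them that agree at a point agree near that point.

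If $y$ has $k$ preimages in $\cR_1$, then so do all nearby points, some of which are regular values. Therefore
\begin{equation}\label{eq.D}
\#(f^{-1}(y)\cap\cR_1)\leq D(f)\quad\text{for all }y\in M.
\end{equation}
Suppose now that $f$ is surjective and $y$ is a regular value of $f^n$. Then $y$ is a regular value of $f$, and each point of $f^{-1}(y)$ is a regular value of $f^{n-1}$. By induction, $d(f^n)\geq d(f)^n$.

We also use that open subsets of $M$ have covering dimension $m$. Thus every open cover of such a set has a locally finite open refinement of {\em order} at most $m+1$, meaning that no point lies in more than $m+1$ of its elements.

\subsection{Folding entropy}\label{ss.folding}

Let $H(p)$ denote the Shannon entropy of a measure or probability vector $p$, with $H(p)=\infty$ if $p$ is not purely atomic. Let $\cE$ be the partition of $M$ into points. Given a continuous map $g:M\to M$ and a measure $\nu$, write $\nu=\int\nu_y\,d(g_*\nu)(y)$ for the disintegration of $\nu$ along the fibers $g^{-1}(y)$.

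\medskip\noindent
{\sc Folding entropy:} It is the number
$$
F_\nu(g)=H_\nu(\cE\,|\,g^{-1}\cE)=\int H(\nu_y)\,d(g_*\nu)(y).
$$

\medskip
In particular, $F_\nu(g)=0$ if and only if $g$ is injective on a set of full measure. The next lemma is standard.

\begin{lemma}\label{lemma.folding}
Let $f,g:M\to M$ be continuous.
\begin{enumerate}[{\rm(1)}]
\item If $\nu$ is $g$--invariant, then $(\nu_y)$ is also the disintegration of almost every ergodic component of $\nu$. Hence $F_\nu(g)$ is the average of the folding entropies of the components.
\item If $\nu$ is $f^n$--invariant and $\mu=\frac1n\sum_{i=0}^{n-1}f^i_*\nu$, then $F_\mu(f)=\frac1nF_\nu(f^n)$.
\item If $\mu$ is $f$--invariant, then $F_\mu(f)\leq h_\mu(f)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The ergodic component of $x$ is a function of $g(x)$, so conditioning on it does not change the law of $x$ given $g(x)$. This proves (1).

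By (1), it is enough to prove (2) for ergodic $\nu$. The measures $\nu_i=f^i_*\nu$ are then ergodic for $f^n$, so any two of them are equal or mutually singular, and $f_*$ permutes them. It follows that $F_\mu(f)=\frac1n\sum_iF_{\nu_i}(f)$. Since $F_{\nu_i}(f)=H_\nu(f^{-i}\cE\,|\,f^{-i-1}\cE)$, the chain rule for conditional entropy gives $\sum_iF_{\nu_i}(f)=F_\nu(f^n)$.

Finally, every finite partition $\xi$ satisfies
$$
H_\mu(\xi\,|\,f^{-1}\cE)\leq H_\mu\Big(\xi\,\Big|\,\bigvee_{i\geq1}f^{-i}\xi\Big)\leq h_\mu(f).
$$
Letting $\xi$ increase to $\cE$ gives (3).
\end{proof}

\subsection{Lyapunov exponents}

An ergodic measure $\mu$ of a $C^1$ map has Lyapunov exponents $\lambda_1\geq\cdots\geq\lambda_m\geq-\infty$, whose sum is $\int\log J\,d\mu$. It is {\em hyperbolic} if none of them is zero. The Ruelle inequality \cite{Ruelle78} states that $h_\mu(f)\leq\sum_{\lambda_i>0}\lambda_i$. Liao and Wang \cite{LW} proved its backward version: if $f$ is $C^{1+}$, with arbitrary critical set, then
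\begin{equation}\label{eq.LW}
h_\mu(f)\leq F_\mu(f)-\sum_{\lambda_i<0}\lambda_i.
\end{equation}

\begin{lemma}\label{lemma.nonnegative}
Let $f$ be $C^{1+}$, and let $\mu$ be an ergodic measure with no negative exponent. Then $h_\mu(f)=F_\mu(f)\leq\log D(f)$.
\end{lemma}

\begin{proof}
The equality follows from \eqref{eq.LW} and Lemma~\ref{lemma.folding}(3). Since $\int\log J\,d\mu\geq0$, we have $\mu(\cR_1)=1$. By \eqref{eq.D}, almost every $\mu_y$ is then carried by at most $D(f)$ points.
\end{proof}

For hyperbolic measures we use the following consequence of the horseshoe theorem of Katok \cite{Katok,KM} and Chung \cite{Chung}, see Appendix~\ref{appendix}.

\begin{proposition}\label{prop.horseshoe}
Let $f:M\to M$ be $C^{1+}$, and let $\mu$ be an ergodic hyperbolic measure with $h_\mu(f)>0$. Then $f$ has a periodic point, and $[0,h_\mu(f))\subset\cH(f)$.
\end{proposition}

\section{Measures with positive folding entropy}\label{sec.positive}

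In this section we prove Theorem~\ref{thm.folding} for $0<a\leq\log d(f)$. Fix $n$ such that $na>\log(m+1)$, and write
$$
g=f^n,\qquad N=d(f)^n,\qquad b=na.
$$
Then $\log(m+1)<b\leq\log N$.

\medskip\noindent
{\sc The sets $K_\ve$ and $U$:} For $\ve>0$, let $K_\ve$ be the set of points that have at least $N$ preimages under $g$ in $\{J_n\geq\ve\}$. Let $U=\bigcup_{\ve>0}K_\ve$.

\medskip
Distinct points of the compact set $\{J_n\geq\ve\}$ with the same image are uniformly separated, so $K_\ve$ is closed. By Section~\ref{ss.jacobians}, the set $U$ is open and contains the regular values of $g$. In particular $\Leb(U)=1$. The proof has three steps.

\medskip\noindent
{\sc Step 1:} There are $c>0$ and a weak--$^*$ continuous family of measures $(P_y)_{y\in U}$ such that:
\begin{enumerate}[(P1)]
\item $P_y$ is carried by a finite subset of $g^{-1}(y)\cap\cR_n$.
\item $H(P_y)=b$ for all $y\in U$.
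\item $P_y\{J_n<\ve\}\geq c$ for all $\ve>0$ and $y\in U\setminus K_\ve$.
\end{enumerate}

\begin{proof}[Proof of Step $1$]
Choose a locally finite open cover $\{V_i\}$ of $U$, of order at most $m+1$, such that $g$ has inverse branches $\psi_{i1},\ldots,\psi_{iN}$ on $V_i$ with disjoint images. Let $\{\phi_i\}$ be a partition of unity on $U$ with ${\rm supp}(\phi_i)\subset V_i$. For $s\in[0,1]$, consider the probability vector
$$
p^s=(1-s)(1,0,\ldots,0)+s\left(\tfrac1N,\ldots,\tfrac1N\right)
$$
and the measures
$$
P^s_y=\sum_i\phi_i(y)\sum_{j=1}^Np^s_j\,\delta_{\psi_{ij}(y)}.
$$
Each $P^s_y$ is a convex combination of at most $m+1$ measures of entropy $H(p^s)$, hence
\begin{equation}\label{eq.sandwich}
H(p^s)\leq H(P^s_y)\leq H(p^s)+\log(m+1).
\end{equation}
Near a given point of $U$ only finitely many branches occur, and any two of them either coincide or are everywhere different. So $P^s_y$ is locally a combination of a fixed family of distinct branches with continuous weights. Consequently $H(P^s_y)$ is continuous in $(s,y)$.

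By \eqref{eq.sandwich} we have $H(P^0_y)<b\leq H(P^1_y)$. The map $s\mapsto P^s_y$ is thus affine and non-constant, so $s\mapsto H(P^s_y)$ is strictly concave. Let $s(y)$ be the smallest solution of $H(P^s_y)=b$. Then
$$
H(P^s_y)<b\ \text{ for }0\leq s<s(y),\qquad H(P^s_y)>b\ \text{ for }s(y)<s<1.
$$
These strict inequalities imply that $s(y)$ is continuous. Hence $P_y=P_y^{s(y)}$ is a continuous family satisfying (P1) and (P2).

Again by \eqref{eq.sandwich}, we have $H(p^{s(y)})\geq b-\log(m+1)>0$. So there is $s_0>0$ such that $s(y)\geq s_0$ for all $y\in U$. If $y\in V_i\setminus K_\ve$, then at least one of the $N$ distinct points $\psi_{ij}(y)$ belongs to $\{J_n<\ve\}$. Since every entry of $p^{s(y)}$ is at least $s_0/N$, property (P3) holds with $c=s_0/N$.
\end{proof}

Given a measure $\nu$ with $\nu(U)=1$, let $P\nu=\int P_y\,d\nu(y)$. Then $g_*(P\nu)=\nu$. Define $w(x)=P_{g(x)}\{x\}$ on $g^{-1}(U)$, and $w=0$ elsewhere. By \eqref{eq.area}, if $\nu$ has density $\rho$ with respect to $\Leb$, then $P\nu$ has density $w\cdot J_n\cdot(\rho\circ g)$. We can therefore define absolutely continuous measures
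$$
\nu_0=\Leb,\qquad\nu_k=P\nu_{k-1},\qquad\eta_k=\frac1k\sum_{i=1}^k\nu_i.
$$
They satisfy
\begin{equation}\label{eq.almost}
P\eta_k=\eta_k+\tfrac1k(\nu_{k+1}-\nu_1),\qquad g_*\eta_k=\eta_k+\tfrac1k(\nu_0-\nu_k).
\end{equation}

\medskip\noindent
{\sc Step 2:} For all $k\geq1$ we have $\int\log J_n\,d\eta_k\geq b$.

\begin{proof}[Proof of Step $2$]
The density $\rho_k$ of $\nu_k$ is bounded, so $e_k=\int\log\rho_k\,d\nu_k$ is finite. We have $e_0=0$, and $e_k\geq0$ by Jensen's inequality. Also,
$$
\log\rho_k=\log w+\log J_n+\log\rho_{k-1}\circ g\qquad\nu_k\text{--a.e.}
$$
By (P2), $\int\log w\,d\nu_k=-\int H(P_y)\,d\nu_{k-1}(y)=-b$. Since $g_*\nu_k=\nu_{k-1}$, integrating the identity above gives
$$
\int\log J_n\,d\nu_k=b+e_k-e_{k-1}.
$$
Averaging, we get $\int\log J_n\,d\eta_k=b+e_k/k\geq b$.
\end{proof}

Let $\nu$ be a weak--$^*$ accumulation point of $(\eta_k)$. It is $g$--invariant by \eqref{eq.almost}, and $\int\log J_n\,d\nu\geq b$ by upper semicontinuity.

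\medskip\noindent
{\sc Step 3:} We have $\nu(U)=1$ and $P\nu=\nu$.

\begin{proof}[Proof of Step $3$]
Let $A=\max J_n$, which is larger than one by Step 2. The function $\log(A/J_n)$ is non-negative, and its $\eta_k$--integral is at most $\log A$. By Markov's inequality, for $0<\ve<1$,
$$
\eta_k\{J_n<\ve\}\leq\theta(\ve):=\frac{\log A}{\log(A/\ve)}.
$$
Using (P3) and \eqref{eq.almost}, we obtain
$$
c\,\eta_k(M\setminus K_\ve)\leq(P\eta_k)\{J_n<\ve\}\leq\theta(\ve)+\tfrac1k.
$$
As $K_\ve$ is closed, it follows that $\nu(K_\ve)\geq1-\theta(\ve)/c$. Letting $\ve\to0$ gives $\nu(U)=1$.

Now let $\vf:M\to\mathbb R$ be continuous. The function $y\mapsto\int\vf\,dP_y$, extended by zero outside $U$, is bounded and continuous at every point of $U$, hence at $\nu$--a.e. point. So $P\eta_k\to P\nu$ along the subsequence defining $\nu$. By \eqref{eq.almost}, $P\nu=\nu$.
\end{proof}

Step 3 and (P1) say that $(P_y)$ is the disintegration of $\nu$ along the fibers of $g$. By Lemma~\ref{lemma.folding}(1) and (P2), almost every ergodic component $\nu'$ of $\nu$ satisfies $F_{\nu'}(g)=b$. Choose one that also satisfies $\int\log J_n\,d\nu'\geq b$. The measure $\mu=\frac1n\sum_{i=0}^{n-1}f^i_*\nu'$ is ergodic for $f$. Moreover $F_\mu(f)=a$ by Lemma~\ref{lemma.folding}(2), and
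$$
\int\log J\,d\mu=\frac1n\int\log J_n\,d\nu'\geq a.
$$
This proves Theorem~\ref{thm.folding} for $a>0$.

\section{Measures with zero folding entropy}\label{sec.zero}

In this section we prove Theorem~\ref{thm.folding} for $a=0$. We cannot let $a\to0$ in the previous construction, since folding entropy can increase in a limit, and since $d(f)$ may equal one. Instead, we select inverse branches at all dyadic times in a compatible way.

\subsection{Thin sets}

Let $L=\max J$. Since $f$ is surjective, \eqref{eq.area} gives $L\geq1$. Define the continuous function
$$
\ell_n:\cR_n\to[0,\infty),\qquad\ell_n=\log(L^n/J_n).
$$

\noindent
{\sc Thin set:} A set $E\subset\cR_n$ is {\em $n$--thin} if $E=\bigcup_{k\geq0}E^k$, where $E^k$ is a compact subset of $\{|\ell_n-k|<1\}$ on which $f^n$ is at most $(m+1)$--to--one.

\medskip
The union above is locally finite in $\cR_n$, so an $n$--thin set is closed in $\cR_n$.

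\begin{lemma}\label{lemma.thin.entropy}
Let $\nu$ be an $f^n$--invariant measure, carried by an $n$--thin set, with $\int\log J_n\,d\nu\geq0$. Then
$$
F_\nu(f^n)\leq1+\log(2+n\log L)+\log(m+1).
$$
\end{lemma}

\begin{proof}
Let $k(x)$ be the least $k$ such that $x\in E^k$, and let $\xi$ be the partition into level sets of $k(\cdot)$. We have
$$
\int k(x)\,d\nu(x)\leq1+\int\ell_n\,d\nu\leq1+n\log L.
$$
A distribution on $\{0,1,2,\ldots\}$ with mean $t$ has entropy at most that of the geometric distribution with mean $t$, which is at most $1+\log(1+t)$. Hence $H_\nu(\xi)\leq1+\log(2+n\log L)$. Given $k(x)$ and $f^n(x)$, there are at most $m+1$ possibilities for $x$. Therefore
$$
F_\nu(f^n)\leq H_\nu(\xi)+H_\nu(\cE\,|\,\xi\vee f^{-n}\cE)\leq H_\nu(\xi)+\log(m+1),
$$
as required.
\end{proof}

\noindent
{\sc Covering pair:} An {\em $n$--covering pair} $(C,O)$ consists of sets $C\subset O\subset\cR_n$ such that $C$ is closed in $\cR_n$, $O$ is open, and $\Leb(f^n(C))=1$.

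\medskip
By surjectivity and Sard's theorem, $(\cR_1,\cR_1)$ is a $1$--covering pair.

\begin{lemma}\label{lemma.pairs}
Let $(C,O)$ be an $n$--covering pair.
\begin{enumerate}[{\rm(1)}]
\item $(C\cap f^{-n}(C),\,O\cap f^{-n}(O))$ is a $2n$--covering pair.
\item There are an $n$--covering pair $(C',O')$ and an $n$--thin set $E$ such that $O'\subset E\subset O$.
\end{enumerate}
\end{lemma}

\begin{proof}
The topological conditions in (1) hold because $\cR_{2n}=\cR_n\cap f^{-n}(\cR_n)$. Moreover,
$$
f^{2n}(C\cap f^{-n}(C))=f^n(C\cap f^n(C)).
$$
The set $C\setminus f^n(C)$ is null, hence so is its image under $f^n$. So the right hand side has the same volume as $f^n(C)$.

We now prove (2). Fix $k\geq0$, and consider the sets
$$
C^k=C\cap\{|\ell_n-k|\leq\tfrac12\},\qquad O^k=O\cap\{|\ell_n-k|<1\}.
$$
The first is compact, and the second is an open neighborhood of it. Every point of $f^n(C^k)$ has a neighborhood on which $f^n$ has an inverse branch with values in $O^k$. Hence there is a finite family of open sets $\{V_i\}$, of order at most $m+1$, which covers $f^n(C^k)$ and carries inverse branches $\psi_i:V_i\to O^k$. Choose compact sets $A_i$ that cover $f^n(C^k)$ and open sets $W_i$ such that $A_i\subset W_i\subset\overline{W_i}\subset V_i$. Let
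$$
\widetilde C^k=\bigcup_i\psi_i(A_i),\qquad\widetilde O^k=\bigcup_i\psi_i(W_i),\qquad E^k=\bigcup_i\psi_i(\overline{W_i}).
$$
Then $\widetilde C^k\subset\widetilde O^k\subset E^k\subset O^k$, the sets $\widetilde C^k,E^k$ are compact, and $\widetilde O^k$ is open. Also $f^n(\widetilde C^k)\supset f^n(C^k)$, and $f^n$ is at most $(m+1)$--to--one on $E^k$. The unions $C',O',E$ of these sets over $k\geq0$ are locally finite in $\cR_n$, and so they have the required properties.
\end{proof}

\subsection{Construction of the measure}

Let $n_j=2^j$. Starting from $(\cR_1,\cR_1)$, apply parts (2) and (1) of Lemma~\ref{lemma.pairs} alternately. We obtain, for each $j\geq0$, an $n_j$--thin set $E_j$ such that
\begin{equation}\label{eq.nested}
\Leb(f^{n_j}(E_j))=1\quad\text{ and }\quad E_{j+1}\subset E_j\cap f^{-n_j}(E_j).
\end{equation}
By \eqref{eq.area} we have $\int_{E_j}J_{n_j}\,d\Leb\geq1$, so there is $x_j\in E_j$ with $J_{n_j}(x_j)\geq1$. Let $\mu$ be the limit of a subsequence of the empirical measures
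$$
\mu_j=\frac1{n_j}\sum_{k=0}^{n_j-1}\delta_{f^k(x_j)}.
$$
It is $f$--invariant, and $\int\log J\,d\mu\geq0$ by upper semicontinuity.

\medskip\noindent
{\sc Claim:} $F_\mu(f)=0$.

\begin{proof}[Proof of the claim]
Fix $i\geq0$ and write $n=n_i$. For $j\geq i$, it follows from \eqref{eq.nested} that the measure
$$
\nu_j=\frac n{n_j}\sum_{k=0}^{n_j/n-1}\delta_{f^{kn}(x_j)}
$$
is carried by $E_i$. Passing to a further subsequence, assume that $\nu_j\to\nu$. Then $\nu$ is $f^n$--invariant, it is carried by the closure of $E_i$, and $\mu=\frac1n\sum_{l=0}^{n-1}f^l_*\nu$. Also,
$$
\int\log J_n\,d\nu=n\int\log J\,d\mu\geq0,
$$
so $\nu(\cR_n)=1$. Since $E_i$ is closed in $\cR_n$, we get $\nu(E_i)=1$. By Lemmas~\ref{lemma.folding}(2) and \ref{lemma.thin.entropy},
$$
F_\mu(f)\leq\frac{1+\log(2+n\log L)+\log(m+1)}{n}.
$$
Letting $i\to\infty$ proves the claim.
\end{proof}

By Lemma~\ref{lemma.folding}(1), almost every ergodic component of $\mu$ has zero folding entropy. The integral of $\log J$ is non-negative for a set of components of positive measure. This completes the proof of Theorem~\ref{thm.folding}.

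\section{Intermediate entropies}\label{sec.applications}

In this section we prove Theorems~\ref{thm.surfaces}, \ref{thm.herman}, \ref{thm.ph} and \ref{thm.degree}. The first three use the following condition.

\medskip\noindent
{\sc Condition (H):} Every ergodic measure of positive entropy is hyperbolic or has no negative Lyapunov exponent.

\medskip
Every $C^1$ surface map satisfies (H). Indeed, positive entropy implies $\lambda_1>0$ by the Ruelle inequality, and then the measure is hyperbolic whenever $\lambda_2<0$.

\begin{proposition}\label{prop.criterion}
Let $f:M\to M$ be a $C^{1+}$ map satisfying {\rm(H)}.
\begin{enumerate}[{\rm(1)}]
\item If $f$ is surjective, then $[0,\log d(f)]\subset\cH(f)$.
\item If $\htop(f)>\max\{0,\log D(f)\}$, then $f$ has a periodic point and the intermediate entropy property.
\item If $f$ has constant multiplicity, then it has the intermediate entropy property.
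\end{enumerate}
\end{proposition}

\begin{proof}
Let $a\in[0,\log d(f)]$. By Theorem~\ref{thm.folding} there is an ergodic measure $\mu$ with $F_\mu(f)=a$, and $h_\mu(f)\geq a$ by Lemma~\ref{lemma.folding}(3). If equality holds, then $a\in\cH(f)$. Otherwise $\mu$ has positive entropy and, by Lemma~\ref{lemma.nonnegative}, a negative exponent. By (H) it is hyperbolic, and Proposition~\ref{prop.horseshoe} gives $a\in\cH(f)$. This proves (1).

For (2), let $0\leq a<\htop(f)$. By the variational principle, there is an ergodic $\mu$ with $h_\mu(f)>\max\{a,\log D(f)\}$. It is hyperbolic by Lemma~\ref{lemma.nonnegative} and (H), so Proposition~\ref{prop.horseshoe} applies.

For (3) we may assume that $\htop(f)>0$. If $\htop(f)>\log D(f)$, apply (2). Otherwise $\htop(f)\leq\log d(f)$, so $f$ is surjective and (1) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.surfaces}]
Apply parts (3) and (1) of Proposition~\ref{prop.criterion}.
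\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.herman}]
By Proposition~\ref{prop.criterion}(1) we have $0\in\cH(f)$. If $\htop(f)>0$, then there is also an ergodic measure of positive entropy, so $f$ is not uniquely ergodic.

Now suppose that $f$ is minimal. We claim that $D(f)=1$. This is a special case of the fact that minimal maps are almost one-to-one \cite{KST}, and we recall the argument. If $D(f)\geq2$, there are disjoint non-empty open sets $V,V'$ with $f(V)=f(V')$. The closed set $A=M\setminus V$ then satisfies $f(A)=M$, so it contains an infinite backward orbit. The accumulation points of this orbit form a non-empty closed invariant subset of $A$, contradicting minimality.

A minimal map of a surface has no periodic point. Since $D(f)=1$, Proposition~\ref{prop.criterion}(2) gives $\htop(f)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.ph}]
Suppose that $f$ expands a hyperplane. The subspace of vectors in $T_xM$ with non-positive Lyapunov exponent meets $E_x$ trivially, so it has dimension at most one. Hence an ergodic measure with a negative exponent has all its other exponents positive, and (H) holds. If instead $\|df_xv\|\geq\|v\|$ for all $v$, then no exponent is negative, and again (H) holds. Local diffeomorphisms have constant multiplicity, so Proposition~\ref{prop.criterion}(3) applies.
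\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.degree}]
We have $d(f)\geq|\deg(f)|\geq2$. The measures given by Theorem~\ref{thm.folding} for different values of $a$ are distinct. By Lemma~\ref{lemma.folding}(3), the one with $a=\log|\deg(f)|$ has entropy at least $\log|\deg(f)|$.
\end{proof}

\section{Surface maps with entropy gaps}\label{sec.examples}

In this section we prove Theorem~\ref{thm.examples}, following the method of \cite{LT}. Downarowicz and Serafin \cite[Theorem~1]{DS} proved that every bounded, non-negative, affine and upper semicontinuous function on a metrizable Choquet simplex is the entropy function of a subshift. Apply this to the simplex of measures on $E$ and the function $\lambda\mapsto\int a\,d\lambda(a)$. We obtain a subshift on $k\geq2$ symbols whose set of ergodic entropies is $E$. Its one-sided version $Y$ has the same ergodic entropies.

Let $u:\T\to\mathbb R$ be a $C^\infty$ function such that $x\mapsto dx+u(x)$ maps $k$ disjoint closed subintervals of an interval $I\subsetneq\T$ affinely onto $I$. This circle map has an invariant set on which it is conjugate to the one-sided full shift on $k$ symbols. Let $K$ be the compact subset that corresponds to $Y$.

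Every closed set is the zero set of a non-negative $C^\infty$ function. Choose such a function $\phi:\T^2\to[0,\infty)$ with zero set
$$
(K\times\{0\})\cup(\T\times\{\tfrac12\}),
$$
and multiply it by a small constant so that $|\partial_t\phi|<1$. Define
$$
f(x,t)=\big(dx+\cos^2(\pi t)\,u(x),\ t+\phi(x,t)\big).
$$
This map is homotopic to $(x,t)\mapsto(dx,t)$, so it has degree $d$.

For each $x$, the map $t\mapsto t+\phi(x,t)$ is an increasing diffeomorphism of $[-\frac12,\frac12]$. Hence the circle $\T\times\{\frac12\}$ and the annulus $\T\times(-\frac12,\frac12)$ are both invariant. On the circle, $f$ is multiplication by $d$, whose set of ergodic entropies is $[0,\log d]$.

On the annulus, $t$ is a bounded real function and $\phi=t\circ f-t$. So every invariant measure carried by the annulus satisfies $\int\phi\,d\mu=0$, and is therefore carried by $K\times\{0\}$. This set is invariant, and $f$ is conjugate on it to $Y$. We conclude that $\cH(f)=[0,\log d]\cup E=E$.

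\appendix

\section{Horseshoes for maps with critical points}\label{appendix}

We prove Proposition~\ref{prop.horseshoe}. The argument is Katok's \cite{Katok,KM}, and was extended to maps in \cite{Chung}. We include it to make clear that critical points and exponents equal to $-\infty$ are allowed.

Let $\wh f:\wh M\to\wh M$ be the natural extension of $f$, i.e. the shift on the space of full orbits $\wh x=(x_n)_{n\in\Z}$. The projection $\wh x\mapsto x_0$ induces a bijection between invariant measures, which preserves ergodicity and entropy. Let $\wh\mu$ be the lift of $\mu$.

The Oseledets theorem for non-invertible cocycles over an invertible base \cite{FLQ,DF} gives, for $\wh\mu$--a.e. $\wh x$, a splitting $T_{x_0}M=E^u_{\wh x}\oplus E^s_{\wh x}$ with
$$
df(E^u_{\wh x})=E^u_{\wh f(\wh x)},\qquad df(E^s_{\wh x})\subset E^s_{\wh f(\wh x)},
$$
and with tempered angles and hyperbolicity constants. The construction of Lyapunov charts \cite{KM} for this splitting only inverts $df$ on $E^u$. After rescaling each chart to unit size, it gives the following.

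\medskip\noindent
{\sc Lyapunov charts:} There is $\lambda<1$ such that, for all small $\rho,\kappa>0$, there is a measurable family of norms $|\cdot|_{\wh x}$ on $T_{x_0}M$, with closed unit balls $B_{\wh x}$, satisfying:
\begin{enumerate}[$\circ$]
\item $|v^u+v^s|_{\wh x}=\max\{|v^u|_{\wh x},|v^s|_{\wh x}\}$ and $\|v\|\leq\rho|v|_{\wh x}$.
\item $df|_{E^s}$ and $(df|_{E^u})^{-1}$ have norm at most $\lambda$.
\item The map $f_{\wh x}=\exp_{x_1}^{-1}\circ f\circ\exp_{x_0}$ satisfies ${\rm Lip}(f_{\wh x}-df_{x_0})\leq\kappa$ on $B_{\wh x}$.
\end{enumerate}

\begin{proof}[Proof of Proposition~\ref{prop.horseshoe}]
Fix $0\leq a<b<h_\mu(f)$, and $\kappa>0$ with $\lambda+4\kappa<1$. By the Brin--Katok formula \cite{BK}, there are a small $\rho>0$, an integer $n_0$ and a set $G$ with $\mu(G)>0$ such that the Bowen balls satisfy
$$
\mu(B_n(x,3\rho))\leq e^{-bn}\quad\text{for all }x\in G\text{ and }n\geq n_0.
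$$
By Lusin's theorem, there is a compact set $\Lambda\subset\{\wh x:x_0\in G\}$ of positive measure on which the splitting and the norms are continuous. Let $A\subset\Lambda$ have positive measure and small diameter.

By ergodicity, $\wh\mu(A\cap\wh f^{-n}(A))\geq\wh\mu(A)^2/2$ for infinitely many $n$. For such $n\geq n_0$, the set $A\cap\wh f^{-n}(A)$ contains points $\wh x^1,\ldots,\wh x^N$ whose projections are $(n,3\rho)$--separated, where $N\geq e^{bn}\wh\mu(A)^2/2$. Fix $n$ so large that $N>e^{an}$.

Given $\omega\in\{1,\ldots,N\}^\Z$, let $\wh z_{kn+i}=\wh f^i(\wh x^{\omega_k})$ for $k\in\Z$ and $0\leq i<n$. Let $z_j\in M$ be the projection of $\wh z_j$, and consider the maps
$$
g_j=\exp_{z_{j+1}}^{-1}\circ f\circ\exp_{z_j}\quad\text{on }B_{\wh z_j}.
$$
If $n$ does not divide $j+1$, then $g_j=f_{\wh z_j}$. Otherwise $g_j$ is $f_{\wh z_j}$ followed by a change of chart between two points of $A$. In the latter case ${\rm Lip}(f_{\wh z_j})$ is bounded in terms of $\Lambda$. Also, if $A$ has small diameter, the change of chart is $C^1$ close to an almost isometric linear map that respects the splittings.

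So, with $A$ small enough, we can write $g_j=L_j+e_j$ in both cases, where $L_j=L_j^u\oplus L_j^s$ is linear and
$$
|L^s_j|,\,|(L^u_j)^{-1}|\leq\lambda+\kappa,\qquad{\rm Lip}(e_j)\leq2\kappa,\qquad|e_j(0)|\leq\kappa.
$$
On $\prod_jB_{\wh z_j}$ with the supremum distance, define $T$ by
$$
(Tv)^s_j=L^s_{j-1}v^s_{j-1}+e^s_{j-1}(v_{j-1}),\qquad(Tv)^u_j=(L^u_j)^{-1}\big(v^u_{j+1}-e^u_j(v_j)\big).
$$
Since $\lambda+4\kappa<1$, this is a contraction of the space into itself. Its fixed point satisfies $v_{j+1}=g_j(v_j)$. Hence $\pi(\omega)=(\exp_{z_j}v_j)_{j\in\Z}$ is an orbit of $f$ that $\rho$--shadows $(z_j)$.

The map $\pi:\{1,\ldots,N\}^\Z\to\wh M$ is continuous, because each coordinate of $T^k(0)$ depends on finitely many symbols and $T^k(0)\to v$ uniformly in $\omega$. It is injective by the separation of the points $\wh x^i$. By uniqueness of the fixed point, it conjugates the shift to the restriction of $\wh f^n$ to its image.

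A constant sequence $\omega$ gives a periodic point of $f$. Finally, take a Bernoulli measure of entropy $na<\log N$, push it forward by $\pi$, average its first $n$ iterates under $\wh f$, and project to $M$. The result is an ergodic measure of entropy $a$.
\end{proof}

\end{document}
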